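\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Which phases allow an elementary Fourier transform? Two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\vskip .1in

An elementary function on a vector space over a local field is an additive character of a rational function (the phase), multiplied by multiplicative characters of polynomials. Etingof, Kazhdan and Polishchuk obtained two theorems on elementary functions whose Fourier transform is again elementary. The first says that over $\R$ and $\C$ the two phases are related by the Legendre transform, provided the Hessian is nonzero. The second classifies the case where both phases are a cubic form divided by an extra variable.

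In the first part of this paper we prove the first theorem by Fourier transforming a first order differential equation. Neither D-modules nor asymptotic expansions are used. We also prove the non-archimedean version, which those authors expected to hold.

In the second part we prove the classification by linear algebra, without Severi varieties or the structure theory of Jordan algebras.

\section{Introduction}

\subsection{Motivations}

The Fourier transform of a Gaussian is the Gaussian of the inverse quadratic form. The paper \cite{EKP} asks which rational functions can replace the quadratic form here. Its main general theorem, the {\it semiclassical condition} \cite[Theorem 2.1]{EKP}, says that the gradient of such a function is birational and that the new phase is its Legendre transform. The proof develops a formal stationary phase expansion, uses it to bound the rank of the Fourier transform of an irreducible holonomic D-module, and compares Jordan--H\"older series. We know of no other proof.

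The first case beyond quadratic forms leads to the classification of cubic forms whose multiplicative Legendre transform is cubic \cite[Theorem 3.10]{EKP}. The original argument relied on Zak's theorem on Severi varieties and had a gap. Chaput and Sabatino \cite{CS} gave a complete proof: they show that the space is prehomogeneous, make it a simple Jordan algebra by theorems of McCrimmon and Bertram, and quote the classification of such algebras. Pirio and Russo \cite[Corollary 5.9]{PR} deduce the result from their correspondence between quadro-quadric Cremona maps and Jordan algebras, the theory of the radical, and the same classification. Ye's recent theorem on Legendrian varieties \cite{Y} offers a further route, through Freudenthal triple systems and simple Lie algebras.

Our aim is to prove both theorems directly from the definitions.

\subsection{Statement of the problem}\label{stat}

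Let $F$ be a local field and $V$ a finite dimensional $F$-vector space. Fix a rational function $Q$ and nonzero polynomials $P_j$ on $V$, multiplicative characters $\chi_j$ of $F$, and similar data $Q^*,P_j^*,\chi_j^*$ on $V^*$. For a nontrivial unitary additive character $\psi$ of $F$ put
$$
a=\prod_j\chi_j(P_j),\quad b=\prod_j\chi_j^*(P_j^*),\quad
g=a\,\psi(-Q),\quad g^*=b\,\psi(Q^*).
$$
Write $P=\prod P_j$, $R=\prod P_j^*$, $U=\{P\ne0\}$ and $U^*=\{R\ne 0\}$. By inserting factors with trivial characters, we arrange that the denominators of $Q$ and $Q^*$ divide powers of $P$ and $R$. The Fourier transform has kernel $\psi(px)$, and the identity under study is
\begin{equation}\label{main}
\hat g=C_\psi\, g^*\quad\text{for all }\psi,
\end{equation}
where $C_\psi$ is a constant.

We need it only {\it in the weak sense} of \cite{EKP}. This means that for each $\psi$
\begin{equation}\label{weak}
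\int_U g\,\hat\phi\,dx=C_\psi\int_{U^*}g^*\phi\,dp
\end{equation}
for the following functions $\phi$ in the Schwartz space $\mathcal S(V^*)$. If $F=\R$ or $\C$, we require $\phi\in|R|^{2N}\mathcal S(V^*)$ and $\hat\phi\in|P|^{2N}\mathcal S(V)$, where $N$ is large and may depend on $\psi$. If $F$ is non-archimedean, we require $\phi$ and $\hat\phi$ to be supported in $U^*$ and $U$. On these test functions the distributions attached to $g$ and $g^*$ are given by the absolutely convergent integrals above. So the identity of distributions implies the weak one.

\subsection{Results of the paper}

In Section 2 we prove the semiclassical condition, assuming only the weak identity. The function $g^*$ satisfies an obvious first order equation, so $g$ satisfies its Fourier transform. At a fixed point, this equation divided by $g$ is a {\it polynomial} in the parameter of $\psi$, and its constant term gives the theorem. A separate short argument covers non-archimedean fields.

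In Section 3 we classify the cubic forms. Three singular points of the dual cubic provide coordinates, and two comparisons of coefficients produce a composition of quadratic forms. Hurwitz's theorem, whose proof is included, finishes the argument.

The two proofs are independent and use no result of \cite{EKP}. We do not revisit the Gamma function criteria for monomial phases in Sections 4--6 of that paper. The sources of the ideas are given in remarks after the proofs.

\section{The semiclassical condition}

\subsection{Formulation}

Suppose that $\det Q''\not\equiv0$. The Legendre transform of $Q$ is the algebraic function defined by $L(Q)(Q'(x))=xQ'(x)-Q(x)$.

\begin{thm}\label{sc}
Suppose that $\det Q''\not\equiv 0$ and that \eqref{main} holds in the weak sense. Then

(i) $Q':V\to V^*$ is birational, with inverse $(Q^*)'$;

(ii) if $\operatorname{char}F=0$, then $Q^*=L(Q)$ up to an additive constant.
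\end{thm}

For $F=\R,\C$ this is \cite[Theorem 2.1]{EKP} together with its strengthening in \cite[Section 2.4]{EKP}. The additive constant is implicit there, since adding a constant to $Q^*$ only changes $C_\psi$.

The theorem follows from a pointwise statement.

\begin{prop}\label{point}
Suppose that \eqref{main} holds in the weak sense. If $x_0\in U$ and $p_0:=Q'(x_0)\in U^*$, then $(Q^*)'(p_0)=x_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sc}]
As $\det Q''\not\equiv0$, the map $Q'$ is dominant. The points $x_0$ of the proposition are therefore Zariski dense, and $(Q^*)'\circ Q'=\mathrm{id}$ as rational maps. A dominant map with a rational left inverse is birational, which gives (i). The differential of $Q^*(Q'(x))-xQ'(x)+Q(x)$ is $Q''(x)\big((Q^*)'(Q'(x))-x\big)=0$, which gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{point} over $\R$ and $\C$}

Take $\psi(z)=e^{i\operatorname{Re}z/h}$ with $h>0$. There are uncountably many such $h$, so one value of $N$ in \eqref{weak} serves for infinitely many of them. We consider only these $h$.

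View $V$ and $V^*$ as real spaces paired by $\operatorname{Re}(px)$, with dual real coordinates $x_j$ and $p_j$. Then $g=ae^{-iS/h}$ and $g^*=be^{iS^*/h}$, where $S=\operatorname{Re}Q$ and $S^*=\operatorname{Re}Q^*$ have differentials $Q'$ and $(Q^*)'$. Fix $j$ and put
$$
A=|R|^{2M},\qquad B=A\,\dd_jS^*,\qquad E=-i\,b^{-1}\dd_j(Ab).
$$
Both $\dd_jS^*$ and $b^{-1}\dd_jb$ are polynomials in the real coordinates divided by powers of $|R|^2$. So for a large $M$, independent of $h$, the functions $A,B,E$ are polynomials divisible by $|R|^{2N}$. Enlarging $M$, we also make $Ag^*$, extended by zero, a $C^1$ function which has polynomial growth together with its first derivatives.

Let $u\in\mathcal S(V^*)$ be such that $\hat u\in C_c^\infty(U)$, and set
$$
\phi=-ihA\,\dd_ju+Bu+hEu.
$$
Then $g^*\phi=-ih\,\dd_j(Ag^*u)$, so $\int g^*\phi\,dp=0$. Moreover,
$$
\hat\phi=-A(-ih\dd)(x_j\hat u)+B(-ih\dd)\hat u+hE(-ih\dd)\hat u
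$$
lies in $C_c^\infty(U)$. Thus \eqref{weak} applies and gives $\int g\hat\phi\,dx=0$. Integrating by parts, and using that $\hat u\in C_c^\infty(U)$ is arbitrary, we get
\begin{equation}\label{ode}
x_jA(ih\dd)g=B(ih\dd)g+hE(ih\dd)g\quad\text{on }U.
\end{equation}

For any smooth function $r$,
$$
ih\,\dd_k(re^{-iS/h})=(r\,\dd_kS+ih\,\dd_kr)\,e^{-iS/h}.
$$
Hence, for any polynomial $H$, the value of $g^{-1}H(ih\dd)g$ at $x_0$ is a polynomial in $h$ with constant term $H(p_0)$. Divide \eqref{ode} by $g$ and evaluate at $x_0$. The two sides are polynomials in $h$ that agree for infinitely many $h$, so their constant terms agree:
$$
(x_0)_j\,A(p_0)=B(p_0)=A(p_0)\,\dd_jS^*(p_0).
$$
Since $A(p_0)\neq0$ and $j$ is arbitrary, $x_0=(Q^*)'(p_0)$. \qed

\begin{rem}
The last step is the usual way of obtaining the Hamilton--Jacobi equation in the WKB method; compare the action of differential operators on wave functions in \cite[Section 2]{KO}. Transforming annihilating operators is also the starting point of \cite{EKP}, where they annihilate $g$. The saving comes from starting with $g^*$. The symmetric computation for $g$ leaves one to prove $P\circ(Q^*)'\not\equiv0$, although nothing is yet known about $Q^*$. We need only $R\circ Q'\not\equiv0$, which is immediate from the hypothesis on the Hessian.
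\end{rem}

\subsection{Proof of Proposition \ref{point} over non-archimedean fields}

This subsection is not needed for the theorem of \cite{EKP}. Use maximum norms in dual coordinates, and let $\psi_0$ be a character that is trivial on $\{|z|\le1\}$ and on no larger ball. Choose $c\in F^*$ such that
$$
|Q(x)-Q(x_0)-p_0(x-x_0)|\le|c|\,|x-x_0|^2
$$
near $x_0$. For small $t\in F^*$ put $h=ct^2$ and $\psi(z)=\psi_0(z/h)$. The balls $D=\{|x-x_0|\le|t|\}$ and $D^*=\{|p-p_0|\le|ct|\}$ lie in $U$ and $U^*$, and $a$ and $b$ are constant on them.

Let $\phi(p)=\psi(-px_0)1_{D^*}(p)$. Then $\hat\phi(x)=\operatorname{vol}(D^*)\psi(p_0(x-x_0))1_D(x)$. By the choice of $c$, the function $g\hat\phi$ is a nonzero constant on $D$. So \eqref{weak} gives
$$
I:=\int_{D^*}\psi(Q^*(p)-px_0)\,dp\ne0.
$$
Fix $v\in V^*$. For small $t$ the shift $p\mapsto p+hv$ preserves $D^*$. As $t\to0$, the quotient $(Q^*(p+hv)-Q^*(p))/h$ tends to $v\,(Q^*)'(p_0)$ uniformly on $D^*$. Hence for small $t$ the shift yields $I=\psi_0\big(v((Q^*)'(p_0)-x_0)\big)I$. The factor is thus $1$ for every $v$, and $(Q^*)'(p_0)=x_0$. \qed

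\begin{rem}
The shift is the standard device of $p$-adic stationary phase \cite{He}. That this method should apply was suggested in \cite[Section 2.3]{EKP}.
\end{rem}

\section{Cubic forms with cubic multiplicative Legendre transform}

\subsection{Formulation}

In this section $V\neq0$ is a finite dimensional space over an algebraically closed field $K$ of characteristic zero. Let $f$ be a homogeneous function for which $f'/f:V\to V^*$ is dominant. Its multiplicative Legendre transform is defined by $f_*(f'/f)=1/f$.

\begin{thm}\label{cubic}
If $f$ and $f_*$ are cubic forms, then $f$ is linearly equivalent to one of the following:

(a) $x^3$ on $K$;

(b) $t\,q(v)$ on $K\oplus K^n$, where $n\ge1$ and $q$ is a nondegenerate quadratic form (for $n=2$ this is $x_1x_2x_3$);

(c) the determinant of symmetric $3\times3$ matrices, the determinant of $3\times 3$ matrices, the Pfaffian of skew-symmetric $6\times6$ matrices, or the $E_6$-invariant cubic in $27$ variables.
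\end{thm}

This is the list of \cite[Theorem 3.10]{EKP}. The image of $f'$ is a cone, so it contains the image of $f'/f$. The hypothesis therefore gives
\begin{equation}\label{hyp}
f'\text{ is dominant},\qquad f_*(f'(x))=f(x)^2,
\end{equation}
and this is all we shall use.

Differentiating \eqref{hyp}, we get $f''(x)f_*'(f'(x))=2f(x)f'(x)=f(x)f''(x)x$. Since $f''(x)$ is generically invertible, this proves the first of the identities
\begin{equation}\label{adj}
f_*'(f'(x))=f(x)\,x,\qquad f'(f_*'(p))=f_*(p)\,p.
\end{equation}
Applying $f'$ to the first gives the second for $p=f'(x)$, and hence for all $p$. One more differentiation gives
\begin{equation}\label{hess}
f_*''(f'(x))\,f''(x)\,y=f(x)\,y+\langle f'(x),y\rangle\,x .
\end{equation}

\subsection{A normal form}

In this subsection $f$ satisfies \eqref{hyp} and has no repeated factor. In formulas involving all of $i,j,k$, we understand that $\{j,k\}$ is the complement of $i$ in $\{1,2,3\}$.

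\begin{lem}\label{frame}
There are dual decompositions $V=K^3\oplus W$ and $V^*=K^3\oplus W^*$ in which both $f'$ and $f_*'$ send $(t_1,t_2,t_3;0)$ to $(t_2t_3,t_1t_3,t_1t_2;0)$.
\end{lem}

\begin{proof}
We claim that $Z=\{p: f_*'(p)=0\}$ spans $V^*$. By \eqref{adj}, $Z$ contains $f'(x)$ whenever $f(x)=0$. So if $v\in V$ is orthogonal to $Z$, the quadratic form $\langle f'(x),v\rangle$ vanishes on $\{f=0\}$. It is then divisible by the squarefree cubic $f$, so it is zero. As $f'$ is dominant, $v=0$.

The symmetric trilinear form $T=f_*'''$ is nonzero, so there are $\eps_1,\eps_2,\eps_3\in Z$ with $T(\eps_1,\eps_2,\eps_3)=1$. Put $e_i=T(\eps_j,\eps_k,\cdot)\in V$. Since $T(\eps_i,\eps_i,\cdot)=2f_*'(\eps_i)=0$, the matrix of pairings between the $\eps$'s and the $e$'s is the identity. For the same reason, if $s=\sum s_i\eps_i$, then
$$
f_*(s)=s_1s_2s_3,\qquad f_*'(s)=\sum_i s_js_ke_i.
$$
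Now \eqref{adj} gives $f'(\sum t_ie_i)=\sum t_jt_k\eps_i$ when $t_i=s_js_k$, and hence for all $t$ by density. Take for $W$ and $W^*$ the annihilators of the $\eps_i$ and of the $e_i$.
\end{proof}

\begin{prop}\label{normal}
There are a nondegenerate quadratic form $q(w)=\frac12(w,w)$ on $W$ and an orthogonal decomposition $W=W_1\oplus W_2\oplus W_3$ such that
\begin{equation}\label{nf}
f=t_1t_2t_3-\sum_i t_i\,q(w_i)+\tau(w_1,w_2,w_3).
\end{equation}
Here $\tau$ is trilinear, and its gradient $\nabla_i\tau\in W_i$ with respect to $w_i$ satisfies
\begin{equation}\label{comp}
q(\nabla_i\tau)=q(w_j)\,q(w_k).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{frame}, $f(t;0)=t_1t_2t_3$ and $f(t;w)$ has no terms linear in $w$. The same holds for $f_*$. Thus
\begin{align*}
f(t;w)&=t_1t_2t_3-\tfrac12\sum t_i\langle A_iw,w\rangle+\tau(w),\\
f_*(s;v)&=s_1s_2s_3-\tfrac12\sum s_i\langle v,B_iv\rangle+\tau_*(v),
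\end{align*}
with symmetric maps $A_i:W\to W^*$, $B_i:W^*\to W$ and cubic forms $\tau,\tau_*$. Put $x=(t;0)$ and $y\in W$ in \eqref{hess}, and divide by $t_1t_2t_3$:
$$
\Big(\sum t_i^{-1}B_i\Big)\Big(\sum t_iA_i\Big)=1 .
$$
In particular $\sum A_i$ is invertible, with inverse $\sum B_i$. Use it to define the form $(\ ,\ )$ and to identify $W^*$ with $W$. Then $A_i$ and $B_i$ are symmetric operators on $W$ with $\sum A_i=\sum B_i=1$. The coefficient of $t_j/t_i$ gives $B_iA_j=0$ for $i\ne j$. Therefore $B_i=B_iA_i=A_i$, and the $A_i$ are the projectors of an orthogonal decomposition $W=\bigoplus W_i$. So the middle terms of $f$ and $f_*$ are $-\sum t_iq(w_i)$ and $-\sum s_iq(v_i)$.

Write $q_i=q(w_i)$. The point $(s;v)=f'(t;w)$ has components
$$
s_i=t_jt_k-q_i,\qquad v_i=\nabla_i\tau-t_iw_i .
$$
The $t_i$-coordinate of the first identity in \eqref{adj} reads $s_js_k-q(v_i)=t_if$, that is,
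$$
(t_it_k-q_j)(t_it_j-q_k)-q(\nabla_i\tau)+t_i(\nabla_i\tau,w_i)-t_i^2q_i=t_if .
$$
The terms of degree $0$ in $t$ give \eqref{comp}. The terms of degree $1$ give $(\nabla_i\tau,w_i)=\tau$. By Euler's formula, $\tau$ is linear in each $w_i$.
\end{proof}

\begin{rem}
The space $K^3$ of Lemma \ref{frame} is a Cremona subspace in the sense of \cite{EKP}. In Jordan theory, \eqref{adj} is the adjoint identity \cite{Sp} and \eqref{nf} is the Peirce decomposition of a cubic norm \cite[\S37]{GPR}. The passage from such a decomposition to a composition law is known; see for instance \cite[Lemma 11.1]{AFY}. The simplification lies in reaching \eqref{nf} straight from \eqref{hyp}. There is no need to construct a unit and a Jordan product, to prove semisimplicity, or to find idempotents.
\end{rem}

\subsection{Compositions of quadratic forms}

The next lemma is Hurwitz's theorem \cite{Hu}, and the method of proof is classical. We use the following standard fact \cite[Chapter II]{Ch}. The $K$-algebra on $r$ anticommuting generators with square $-1$ is semisimple, and its simple modules have dimension $2^{\lfloor r/2\rfloor}$. For odd $r$ there are two of them, and the product of the generators acts on them by opposite nonzero scalars.

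\begin{lem}\label{hurwitz}
Let $W_1,W_2,W_3$ be nondegenerate quadratic spaces of dimension $m\ge1$, with a bilinear product $W_1\times W_2\to W_3$ such that $q(xy)=q(x)q(y)$. Then $m\in\{1,2,4,8\}$, and $m$ determines the product up to isometries of the three spaces.
\end{lem}

\begin{proof}
Choose an orthogonal basis $u_0,\dots,u_{m-1}$ of $W_1$ with $q(u_\alpha)=1$. Identify $W_2$ with $W_3$ by multiplication by $u_0$, and let $J_\alpha$ be multiplication by $u_\alpha$ for $\alpha\ge1$. Multiplication by $x$ is an operator $L_x$ with $L_x^tL_x=q(x)$. Expanding this in the basis shows that the $J_\alpha$ are skew, anticommute, and have square $-1$. Hence $2^{\lfloor(m-1)/2\rfloor}$ divides $m$, which forces $m=1,2,4,8$.

Next, $m$ determines the module $W_2$, after a change of sign of $u_1$ if necessary. This is trivial for $m=1$. Otherwise put $\omega=J_1\cdots J_{m-1}$. For $m=2$, $\omega$ is skew and so has trace zero, and each simple module occurs once. For $m=4$, $\omega$ is symmetric. If it had two eigenspaces, they would be nondegenerate planes. On such a plane the skew operators $J_1,J_2$ would be proportional, which is impossible as they are invertible and anticommute. For $m=8$ the module is simple. So for $m=4,8$ only one simple module occurs, and the sign of $u_1$ selects it.

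Finally, let $\theta$ be an isomorphism between the modules of two products. The operator $\theta^t\theta$ is symmetric and invertible, and it commutes with the $J_\alpha$. It has a square root $\sigma$ that is a polynomial in it. Then $\theta\sigma^{-1}$ is an isometric isomorphism of modules, so it identifies the products.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}

If $f$ has a repeated factor, then $f=l_1^2l_2$ with $l_1,l_2$ linear. These forms span $V^*$, because $f'$ is dominant. We get (a), or (b) with $n=1$.

Otherwise Proposition \ref{normal} applies. Suppose that some $W_i$ is zero. Then $\tau=0$, and by \eqref{comp} a second one is zero. After renumbering, $f=t_1(t_2t_3-q(w_1))$, which is of type (b).

Suppose that all $W_i$ are nonzero. Fix $w_j$ with $q(w_j)=1$. By \eqref{comp}, the linear map $w_k\mapsto\nabla_i\tau$ is an isometric embedding $W_k\to W_i$. So the three spaces have the same dimension $m$. Apply Lemma \ref{hurwitz} to the product $w_1w_2=\nabla_3\tau$. Since $\tau=(w_1w_2,w_3)$, the form \eqref{nf} is determined by $m$ up to equivalence. Thus, apart from (a) and (b), there is at most one cubic satisfying \eqref{hyp} in each of the dimensions
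$$
3+3m=6,\ 9,\ 15,\ 27,
$$
and there is none in any other dimension.

It remains to recognize them. The four forms in (c) have these dimensions, and they satisfy \eqref{hyp} with $f_*$ proportional to $f$. Indeed, under the trace pairing $f'(x)$ is a constant multiple of $f(x)x^{-1}$, and $f(x^{-1})=\pm1/f(x)$. (The $E_6$ cubic is the determinant of Hermitian $3\times3$ octonion matrices, for which these formulas are classical \cite[Chapters 5 and 7]{SV}.) None of the four is of type (a) or (b), since a linear factor would span an invariant line in an irreducible representation of the connected group $SL_3$, $SL_3\times SL_3$, $SL_6$ or $E_6$. Hence they are the remaining cubics. \qed

\medskip

The two theorems combine as follows.

\begin{cor}
Let $F$ be a local field of characteristic zero. Suppose that \eqref{main} holds in the weak sense with $Q=f(x)/t$ and $Q^*=\tilde f(p)/s$, where $f,\tilde f$ are cubic forms and $t,s$ are dual extra variables. If $\det Q''\not\equiv0$, then over $\overline F$ the form $f$ is one of those in Theorem \ref{cubic}.
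\end{cor}

\begin{proof}
The map $Q'=(f'(x)/t,\,-f(x)/t^2)$ is dominant, so $f'$ is dominant. Both $Q$ and $Q^*\circ Q'$ are homogeneous of degree $2$, so Theorem \ref{sc}(ii) and Euler's formula give $Q^*\circ Q'=Q$. This says that $-\tilde f(f'(x))=f(x)^2$, which is \eqref{hyp} with $f_*=-\tilde f$.
\end{proof}

\end{document}
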